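\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\oR}{\overline R}
\newcommand{\oa}{\overline\alpha}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Quenched local equilibrium at every point, shocks included, for the asymmetric zero-range process with site disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nearest-neighbour asymmetric zero-range process on $\Z$ with a bounded nondecreasing rate function, in a fixed environment, started from arbitrary configurations with a macroscopic profile. We describe its local distribution at every positive macroscopic time and along every sequence of sites. In critical and supercritical regions it approaches the critical measure, without the typicality assumption of Bahadoran, Mountford, Ravishankar and Saada. At a discontinuity it approaches a mixture of explicit product measures, which may include a shock pinned at a condensate. This mixture involves only limiting values of the hydrodynamic solution, in all admissible environments, if and only if the density is a convex function of the fugacity. For general rates the same conclusion holds at strictly admissible shocks, around sites from which the environment averages.
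\end{abstract}

\section{Introduction}

In the asymmetric zero-range process with site disorder, a site $x\in\Z$ holding $n$ particles emits one at rate $\alpha(x)g(n)$. The particle goes to $x+1$ with probability $p>1/2$, and to $x-1$ otherwise. When $g$ is bounded, the product equilibria $\mu^\alpha_\beta$ exist only for fugacities $\beta\le c:=\inf\alpha$, and their densities may be bounded by a finite critical value $\rho_c$. The mass in excess condenses on slow sites \cite{afgl}. Bahadoran, Mountford, Ravishankar and Saada \cite{hydro} proved that the density nevertheless follows the entropy solution of a conservation law, whose flux is constant above $\rho_c$.

Strong local equilibrium concerns the law of the configuration around a single site $x_N\approx Nu$ at a single time $Nt$. Without disorder it was obtained by Landim \cite{lan} for product initial laws, and by Bahadoran and Mountford \cite{bam} for exclusion processes with general initial data. For the disordered model the reference result is that of \cite{bmrs}; see also the survey \cite{survey}. At a subcritical continuity point of the hydrodynamic solution, the local law approaches the corresponding equilibrium. In critical and supercritical regions it approaches $\mu_c^\alpha$, provided that the sequence $(x_N)$ is \emph{typical}: every limit $\oa$ of the environment seen from $x_N$ must satisfy $\oa>c$ everywhere and $\liminf_{x\to-\infty}\oa(x)=c$.

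This leaves two questions. The first is what happens at atypical sites. There \cite{bmrs} obtains only a time-averaged statement, and leaves open whether a supercritical equilibrium can be seen at a fixed time inside a long stretch of fast sites. The second is what happens at discontinuities, where \cite{bmrs} gives upper and lower stochastic bounds.

For some homogeneous models it is known that one sees a mixture of two equilibria at a shock. This goes back to Wick \cite{wick} for constant rates. For the simple exclusion process see Andjel, Bramson and Liggett \cite{abl}, Ferrari and Fontes \cite{ff} and Nejjar \cite{nej}. Explicit shock measures for special zero-range rates are given in \cite{bdp}. These works use particular rates and initial laws.

We address both questions, for arbitrary initial configurations.
\begin{itemize}
\item Every local limit, at every point and along every sequence of sites, is a mixture of explicit product measures (Theorem \ref{th:all}). In particular, the typicality assumption can be removed (Corollary \ref{cor}).
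\item If the mean occupation number is a convex function of the fugacity, as it is for concave $g$, the mixture charges only limiting values of the hydrodynamic solution. Thus exactly the two side fugacities are available at a shock, even when one side is condensed. For general $g$ this remains true at strictly admissible shocks, if the environment averages around $x_N$ (Theorem \ref{th:sharp}).
\item These statements are sharp (Theorem \ref{th:opt}). Most notably, whenever convexity fails, a modification of the environment on a set of density zero makes every intermediate equilibrium appear inside a strictly admissible shock.
\end{itemize}

We take as inputs the hydrodynamic limit of \cite{hydro} and the subcritical ordering property of \cite{bmrs}. Invariance of local limits is proved by the time-change argument of Mountford \cite{mou}, in the entropy form of Ram\'{\i}rez and Varadhan \cite{rv}. Invariant measures are identified by counting sign changes, following Liggett \cite{lig} and Andjel \cite{and}; tandem queues were treated in \cite{afgl}.

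The main new step shows that the width of a shock contracts along a geometric sequence of time scales, from $N$ down to order one. Large-scale behaviour was used to control a microscopic interface by Bramson and Mountford \cite{brm}, and our barrier argument is in the spirit of those for monotone schemes \cite{bs}. Here the environment need not have an effective flux at intermediate scales.

Nearest-neighbour jumps are used throughout. For an i.i.d.\ environment without convexity, we do not know whether the averaging condition on $x_N$ can be dropped.

Section \ref{sec:res} contains the statements and Section \ref{sec:pre} the coupling tools. The three theorems are proved in Sections \ref{sec:all}, \ref{sec:sharp} and \ref{sec:opt}.

\section{Notation and results}\label{sec:res}

Let $\mathbf X=\N^\Z$ and $\overline{\mathbf X}=(\N\cup\{\infty\})^\Z$. The latter space is compact. Configurations are ordered coordinatewise, measures are ordered stochastically, and $(\tau_x\eta)(y)=\eta(x+y)$. Intervals of sites are understood to be intersected with $\Z$. We write w.h.p.\ for ``with probability tending to one'', and random $o(\cdot)$ terms are meant in probability.

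\subsection{The process and its invariant measures}

Fix $p\in(1/2,1]$, and set $q=1-p$ and $m=p-q$. Let $g$ be nondecreasing, with $g(0)=0<g(1)$ and $g(\infty)=\lim_n g(n)=1$. In an environment $\kappa\in(0,1]^\Z$ the process has generator
\[
L^\kappa\psi(\eta)=\sum_x\kappa(x)g(\eta(x))
\big[p\,\psi(\eta^{x,x+1})+q\,\psi(\eta^{x,x-1})-\psi(\eta)\big],
\]
where $\eta^{x,y}$ is obtained by moving a particle from $x$ to $y$, and $\infty\pm1=\infty$. We fix an environment $\alpha$ with $c:=\inf\alpha>0$, and put $\mathbf A=[c,1]^\Z$.

For $\beta\in[0,1)$, let $\theta_\beta$ be the probability on $\N$ proportional to $\beta^n/(g(1)\cdots g(n))$, and let $\theta_1=\delta_\infty$. This family is continuous and increasing, and $\int g\,d\theta_\beta=\beta$. Its mean $R(\beta)$ is analytic on $[0,1)$, with $R'>0$ and $R(1-)=\infty$. We write $R_x(\beta)=R(\beta/\alpha(x))$.

For a function $w$ with $0\le w\le\kappa$, let $\mu^\kappa[w]=\bigotimes_x\theta_{w(x)/\kappa(x)}$. It is classical \cite{and,kel} that this measure is invariant for $L^\kappa$ if
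\begin{equation}\label{harm}
w(x)=pw(x-1)+qw(x+1)
\end{equation}
at each site where $w(x)<\kappa(x)$. The other sites act as reservoirs.

For $\kappa\in\mathbf A$ we need two families of such measures. The constant $w=\beta\in[0,c]$ gives the equilibrium $\mu^\kappa_\beta$, which we also denote by $\mu^\kappa_{\beta,\infty}$. If $\beta<c$ and $\kappa(z)=c$, the profile
\begin{equation}\label{pinned}
w(x)=\beta+(c-\beta)(q/p)^{z-x}\quad(x<z),\qquad w(x)=c\quad(x\ge z)
\end{equation}
gives the \emph{pinned shock} $\mu^\kappa_{\beta,z}$. It has a condensate at $z$, with fugacity $\beta$ far upstream and the critical measure downstream. Shocks that halt at condensates were described heuristically, for a homogeneous condensing model, by Sch\"utz and Harris \cite{sh}.

\subsection{The hydrodynamic limit}

The following assumptions, taken from \cite{hydro,bmrs}, are in force throughout.

\begin{assumption}\label{A1}
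The measures $n^{-1}\sum_{x=1}^n\delta_{\alpha(x)}$ and $n^{-1}\sum_{x=1}^n\delta_{\alpha(-x)}$ converge weakly to the same limit $Q_0$.
\end{assumption}

\begin{assumption}\label{A2}
There is a strictly increasing sequence of sites $(y_n)_{n\in\Z}$ such that $\alpha(y_n)\to c$ and $y_{n+1}/y_n\to1$ as $n\to\pm\infty$.
\end{assumption}

Set
\[
\oR(\beta)=\int R(\beta/a)\,Q_0(da),\qquad \rho_c=\oR(c-),\qquad
f(\rho)=m\,\oR^{-1}(\rho\wedge\rho_c).
\]
The flux $f$ is $1$-Lipschitz \cite[Lemma 3.1]{hydro}.

Let $(\eta_0^N)$ be $\mathbf X$-valued configurations, possibly random, with profile $\rho_0\in L^\infty(\R)$. This means that $N^{-1}\sum_x\eta^N_0(x)\delta_{x/N}\to\rho_0(u)\,du$ vaguely, in probability. Let $(\eta^N_s)$ be the process in environment $\alpha$ started from $\eta^N_0$.

\begin{theorem}[{\cite[Theorem 2.1]{hydro}}]\label{th:hydro}
For each $t>0$, the sequence $(\eta^N_{Nt})$ has profile $\rho(t,\cdot)$, where $\rho$ is the entropy solution of $\partial_t\rho+\partial_uf(\rho)=0$ with datum $\rho_0$.
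\end{theorem}

The \emph{hydrodynamic fugacity} is $\varphi=f(\rho)/m\in[0,c]$. Let $\K(t,u)$ be the intersection, over all neighbourhoods of $(t,u)$, of the essential ranges of $\varphi$. It is a nonempty compact set. Its minimum and maximum are denoted by $\varphi_*(t,u)$ and $\varphi^*(t,u)$.

We call $(t,u)$ a \emph{shock point with states $\beta_-\ne\beta_+$} if there is a continuous curve $s\mapsto v(s)$, defined near $t$ and with $v(t)=u$, such that, off a null set,
\[
\varphi(s,v)\to\beta_\pm\quad\text{as }(s,v)\to(t,u)\text{ with }\pm(v-v(s))>0 .
\]
In that case $\K(t,u)=\{\beta_-,\beta_+\}$.

\subsection{Results}

Let $t>0$ and $u\in\R$, and let $(x_N)$ be any sequence of sites with $x_N/N\to u$.

\begin{definition}
A \emph{local limit} at $(t,u)$ is a subsequential limit $(\oa,\nu)$ of the pair formed by $\tau_{x_N}\alpha$ and the law of $\tau_{x_N}\eta^N_{Nt}$ on $\overline{\mathbf X}$.
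\end{definition}

By compactness, every subsequence has a local limit.

\begin{theorem}\label{th:all}
Every local limit at $(t,u)$ has the form
\begin{equation}\label{mix}
\nu=\int\mu^{\oa}_{\beta,z}\,\Pi(d\beta,dz),
\end{equation}
where $\Pi$ is a probability measure under which $\varphi_*(t,u)\le\beta\le\varphi^*(t,u)$. Moreover $z=\infty$ almost surely, unless $\varphi_*(t,u)<\varphi^*(t,u)=c$ and $\oa$ takes the value $c$.
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $\K(t,u)=\{\beta\}$. Then, for every sequence with $x_N/N\to u$ and every continuous function $\psi$ on $\overline{\mathbf X}$,
\[
\lim_{N\to\infty}\Big[\Exp\psi(\tau_{x_N}\eta^N_{Nt})-\int\psi\,d\mu_\beta^{\tau_{x_N}\alpha}\Big]=0 .
\]
In particular, this holds with $\beta=c$ whenever $\liminf_{(s,v)\to(t,u)}\rho(s,v)\ge\rho_c$.
\end{corollary}

The corollary is the fixed-time statement left open in \cite{bmrs}. It extends to any bounded $\psi$ depending on finitely many sites $y$ with $\liminf_N\alpha(x_N+y)>\beta$, because the limiting occupation numbers at these sites are finite. It therefore contains \cite[Theorem 2.3(ii)]{bmrs}.

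We denote by $\pi$ the law of $\beta$ under $\Pi$. It is determined by $\nu$, since under $\mu^\kappa_{\beta,z}$
\begin{equation}\label{Gn}
G_n(\eta):=\frac1n\sum_{x=-n}^{-1}\kappa(x)g(\eta(x))\longrightarrow\beta\quad\text{a.s.}
\end{equation}
The next theorem says which part of $[\varphi_*,\varphi^*]$ can be charged by $\pi$.

\begin{definition}
The sequence $(x_N)$ is \emph{regular} if $n^{-1}\sum_{y=1}^n\delta_{\alpha(x_N\pm y)}\to Q_0$ as $n\to\infty$, for both signs, uniformly in $N$.
\end{definition}

In a constant or periodic environment every sequence is regular. For a stationary ergodic environment and $\eps>0$, almost every realization has a set of sites of density at least $1-\eps$ within which every sequence is regular. This follows from Egorov's theorem and the ergodic theorem.

\begin{theorem}\label{th:sharp}
(i) Suppose that $R$ is convex. Then every local limit, at every point $(t,u)$, satisfies $\pi(\K(t,u))=1$.

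(ii) Let $g$ be arbitrary, let $(x_N)$ be regular, and let $(t,u)$ be a shock point. If $\beta_-<\beta_+$, then $\pi$ is carried by the set where $\oR$ equals its concave envelope on $[\beta_-,\beta_+]$. If $\beta_->\beta_+$, the same holds with the convex envelope on $[\beta_+,\beta_-]$.
\end{theorem}

Call the shock \emph{strictly admissible} if, between the two states, $\oR$ lies strictly below its chord when $\beta_-<\beta_+$, and strictly above it when $\beta_->\beta_+$. For subcritical states this is the strict form of Oleinik's entropy condition. At such a shock, (ii) gives $\pi(\{\beta_-,\beta_+\})=1$.

The function $R$ is convex whenever $g$ is concave (see the proof of \cite[Lemma 3.1]{hydro}), for instance for $M/M/1$ queues. It is not convex if $g(2)>2g(1)$, since then $R''(0)<0$.

Our last result shows that mixtures, pinned shocks and the convexity assumption are all unavoidable.

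\begin{theorem}\label{th:opt}
(i) Let $R$ be convex, and let $(t,u)$ be a shock point with $\beta_\pm<c$. For every $\vartheta\in[0,1]$ there is a sequence $(x_N)$ along which every local limit at $(t,u)$ is $\vartheta\mu^{\oa}_{\beta_-}+(1-\vartheta)\mu^{\oa}_{\beta_+}$.

(ii) Let $R$ be convex, $p=1$ and $\rho_c<\infty$. Let $\rho_0$ equal $\oR(\beta_-)<\rho_c$ on $\R_-$ and a constant $\rho_+\ge\rho_c$ on $\R_+$, and let $\sigma$ be the speed of the resulting shock. There are initial configurations with this profile, and a sequence $(x_N)$, for which every local limit at $(1,\sigma)$ is $\mu^{\oa}_{\beta_-,0}$.

(iii) Suppose that $R$ is not convex. There are an environment satisfying Assumptions \ref{A1} and \ref{A2} and an initial law with the following properties. The entropy solution is a single strictly admissible shock, with states $a<b<c$ and speed $\sigma$. For every $\beta\in(a,b)$, some local limit at $(1,\sigma)$ has $\pi=\delta_\beta$.
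\end{theorem}

\section{Preliminary material}\label{sec:pre}

\subsection{Harris construction and coupling}

Each bond $(x,x+1)$ carries a Poisson clock of rate one. Each ring has a direction, which is rightward with probability $p$, and a uniform mark $U\in[0,1]$. A particle crosses the bond from the departure site $y$ if $U\le\kappa(y)g(\eta(y))$. All processes are built from the same rings. This coupling preserves the order of configurations.

A rightward ring with $U\le cg(1)$ is called \emph{forced}. In an environment of $\mathbf A$ it moves a particle whenever the departure site is occupied.

The probability that $n\ge2\ell$ given consecutive bonds ring one after another within time $\ell$ is
\begin{equation}\label{fp}
\Prob(\mathrm{Poisson}(\ell)\ge n)\le e^{-\ell/3}.
\end{equation}
We refer to this bound as \emph{finite propagation}. It implies that the semigroup $P^\kappa_s\psi(\eta)$ is jointly continuous in $(\kappa,\eta)$ when $\psi$ is continuous.

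For $\beta<c$, let $\xi^\beta$ be the stationary process with law $\mu^\alpha_\beta$. The initial configurations are coupled so as to increase with $\beta$. We shall use the following result.

\begin{proposition}[{\cite[Proposition 4.1]{bmrs}}]\label{prop:order}
Let $s>0$, $0<\beta<c$, and let $J$ be a compact interval. If $\varphi^*(s,\cdot)<\beta$ on $J$, then w.h.p.\ $\eta^N_{Ns}\le\xi^\beta_{Ns}$ on $NJ$. If $\varphi_*(s,\cdot)>\beta$ on $J$, then w.h.p.\ $\eta^N_{Ns}\ge\xi^\beta_{Ns}$ on $NJ$.
\end{proposition}

In \cite{bmrs} this is stated for small intervals and a dense set of parameters. The form above follows by compactness and monotonicity.

\subsection{Heights and discrepancies}

A \emph{height function} of $\eta$ is an integer-valued function $h_s(x)$ such that $h_s(x-1)-h_s(x)=\eta_s(x)$, and $h_s(x)-h_0(x)$ is the net current through $(x,x+1)$ up to time $s$. It is unique up to a constant.

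Let $\eta,\eta'$ be two processes in the same environment, with heights $h,h'$, and let $D=h-h'$. We place at site $x$ one \emph{discrepancy} for each half-integer between $D(x-1)$ and $D(x)$, and call that half-integer its \emph{level}. The discrepancy is positive if $\eta(x)>\eta'(x)$, and negative otherwise.

\begin{lemma}\label{lem:height}
(i) A ring that changes $D$ either moves one discrepancy across the bond, keeping its sign and level, or annihilates two discrepancies of opposite signs. Discrepancies of opposite signs never cross.

(ii) The quantity $\sup_xD_s(x)$ is nonincreasing in $s$, and $\inf_xD_s(x)$ is nondecreasing. On a space-time rectangle, the extrema of $D$ are attained at the initial time or on the two lateral sides. For this it suffices that the environments agree on the rectangle.
\end{lemma}

\begin{proof}
Suppose that only $\eta$ jumps from $x$ to $x+1$. Then $\eta(x)>\eta'(x)$, so $D(x-1)\ge D(x)+1$, and $D(x)$ increases by one. The positive discrepancy of level $D(x)+\frac12$ leaves $x$. It arrives at $x+1$ if $D(x+1)\le D(x)$, and otherwise cancels the negative discrepancy of the same level there. The new value of $D(x)$ lies between the old values of $D(x)$ and $D(x-1)$. The other three cases are symmetric. Finally, discrepancies of opposite signs never share a site and move by unit steps, so they cannot cross.
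\end{proof}

The next lemma says that information travels upstream only over short distances.

\begin{lemma}\label{lem:dep}
Fix a process $\eta$, a time $s$, a site $x$, a number $\ell\ge1$ and an integer $k\ge2$. Outside an event of probability at most $e^{-\ell/3}+\ell(q/p)^{k-1}$, the following statements hold.

(i) Every process whose environment, and whose configuration at time $s$, agree with those of $\eta$ on $[x-2\ell,x+k]$ agrees with $\eta$ at $x$ and $x+1$ during $[s,s+\ell]$.

(ii) For every process $\eta'$ in the same environment as $\eta$,
\[
\min_{[x-3\ell,x+k]}D_s\le D_{s+\ell}(x)\le\max_{[x-3\ell,x+k]}D_s .
\]
\end{lemma}

\begin{proof}
On $[x-2\ell,x+k]$, all the processes in (i) lie between two extreme ones. In the first no particle enters the interval. In the second a particle enters at every inward ring. By \eqref{fp}, the probability that a discrepancy between these two enters from the left and reaches $x$ is at most $e^{-\ell/3}$.

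The mean number of discrepancies entering from the right is at most $\ell$. For the present purpose, choose the jumping discrepancy uniformly among those at its site. Each one then follows the steps of a $(p,q)$ random walk, and reaches $x+1$ with probability at most $(q/p)^{k-1}$. This proves (i).

Let $M$ be the maximum in (ii). Start a third process at time $s$ from the height $\min(h'_s,h_s-M)$. Its height stays below $h'$ by Lemma \ref{lem:height}. By (i), it equals $h-M$ at $x$ up to time $s+\ell$. This gives the upper bound, and the lower bound is symmetric.
\end{proof}

\subsection{Currents}

Let $h^\beta$ be the height of $\xi^\beta$ with $h^\beta_0(0)=0$, and let $\hat h^\beta=h^\beta-\Exp h^\beta$. Then
\begin{equation}\label{mean}
\partial_s\Exp h^\beta_s(x)=m\beta,\qquad \Exp h^\beta_s(x-1)-\Exp h^\beta_s(x)=R_x(\beta).
\end{equation}

\begin{lemma}\label{lem:fluct}
For $b<c$ and $n\ge2$ there is a constant $C$ such that, for all $\beta\le b$,
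\[
\|\hat h^\beta_s(x)-\hat h^\beta_{s'}(x')\|_{L^n}\le C(1+|s-s'|+|x-x'|)^{1/2}.
\]
\end{lemma}

\begin{proof}
A spatial increment is a sum of independent centred variables with uniformly bounded moments, so Rosenthal's inequality applies.

For a time increment of length $\ell>0$, let $k=\lceil\ell\rceil$, and replace $\hat h^\beta(x)$ by its average over $[x,x+k)$. This costs $C\sqrt k$ at each end of the time interval. The increment of the average is the sum of a martingale and a time integral. The martingale has jumps of size $1/k$ at rate at most $k$, so its norm is bounded. The integrand is an average of $k$ bounded, centred, one-dependent variables, so the integral has norm at most $C\ell/\sqrt k$.
\end{proof}

Theorem \ref{th:hydro} also determines currents. If $y_N/N\to u$, then $N^{-1}$ times the current of $\eta^N$ through $(y_N,y_N+1)$ up to time $Nt$ converges in probability to the flux of $\rho$ through $u$ during $[0,t]$. Indeed, by finite propagation we may empty the initial configuration far to the right, and the current is then the change of the mass to the right of $y_N$. Since $f\le mc$, the height of $\eta^N$ satisfies
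\begin{equation}\label{cur}
h_{Nt}(y_N)-h_0(y_N)\le mcNt+o(N).
\end{equation}

\section{Proof of Theorem \ref{th:all}}\label{sec:all}

We write $T=Nt$ and $\eta=\eta^N$. The theorem follows from three propositions.

\begin{proposition}\label{prop:upper}
Every local limit satisfies $\nu\le\mu_c^{\oa}$.
\end{proposition}

\begin{proposition}\label{prop:inv}
For every local limit, $\nu$ is invariant for $L^{\oa}$.
\end{proposition}

\begin{proposition}\label{prop:class}
Let $\kappa\in\mathbf A$. Every invariant measure $\nu$ of $L^\kappa$ with $\nu\le\mu^\kappa_c$ is a mixture of the measures $\mu^\kappa_{\beta,z}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:all} and Corollary \ref{cor}]
The propositions give \eqref{mix}. Apply Proposition \ref{prop:order} to a small interval around $u$. It shows that $\nu\ge\mu^{\oa}_\beta$ if $0<\beta<\varphi_*(t,u)$, and that $\nu\le\mu^{\oa}_\beta$ if $\varphi^*(t,u)<\beta<c$. By \eqref{Gn}, $\pi$ is carried by $[\varphi_*,\varphi^*]$.

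If $\varphi^*<c$, there are no infinite occupation numbers, so $z=\infty$. If $\varphi_*=c$, then $\beta=c$, and again $z=\infty$. The corollary follows by compactness and the continuity of $\kappa\mapsto\mu^\kappa_\beta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}

There is nothing to prove if $c=1$. Otherwise fix $b\in(c,1)$, and choose $b_0\in(c,b)$ with $pb_0-qb>mc$. Call a site \emph{slow} if $\alpha(x)\le b$.

Let $\zeta$ evolve in the environment $\alpha\vee b$, starting with infinitely many particles at the slow sites and none elsewhere. By monotonicity, the law of $\zeta_T$ is dominated by $\mu_b^{\alpha\vee b}$. We shall prove that, for each fixed $y$,
\begin{equation}\label{dom}
\eta_T(x_N+y)\le\zeta_T(x_N+y)\quad\text{w.h.p.}
\end{equation}
This gives $\nu\le\mu_b^{\oa\vee b}$, and the proposition follows as $b\downarrow c$.

We may assume that $x_N+y$ lies strictly between two consecutive slow sites $l<l'$. By Assumption \ref{A2}, $l'-l=o(N)$. Since the profile is bounded, $\eta_0$ has $o(N)$ particles in $(l,l')$. Let $h$ and $h'$ be the heights of $\eta$ and $\zeta$ on $[l,l'-1]$, normalized to vanish at site $l$ at time $0$. Then $h_0-h'_0=o(N)$, uniformly on this interval. By \eqref{cur},
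\[
\max h_T=h_T(l)\le mcT+o(N).
\]

To bound $h'$ from below, let $\xi$ be the stationary process on $(l,l')$ with reservoirs of rate $b_0$ at $l$ and $l'$. Its mean number of particles is at most $(l'-l)R(b_0/b)=o(N)$. Its exits to $l'$ form a Poisson process of rate $pb_0$, by the output theorem for open migration networks \cite[Section 2.4]{kel}. Every entrance of a $\xi$ particle is also an entrance for $\zeta$. Hence the number of exits made by $\xi$ but not by $\zeta$ is at most the initial mass of $\xi$. Particles of $\zeta$ enter from $l'$ at rate $qb$, so
\[
\min h'_T=h'_T(l'-1)\ge(pb_0-qb)T-o(N).
\]

It follows that w.h.p.\ $\max(h_T-h'_T)<\min(h_0-h'_0)$. By conservation of levels, none of the initial discrepancies between $\eta$ and $\zeta$ in $(l,l')$ survives there until time $T$. No positive discrepancy ever enters the interval, because a slow site emits a $\zeta$ particle whenever it emits an $\eta$ particle. This proves \eqref{dom}. \qed

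\subsection{Proof of Proposition \ref{prop:inv}}

Fix $s>0$ and a continuous function $\psi$ depending on the sites of $[-k,k]$. Put
\[
\lambda(r)=\frac{2s}{r\log T}\,\mathbf 1_{[\sqrt T,T]}(r),\qquad\text{so that}\quad\int\lambda(r)\,dr=s .
\]
Under a new law $\Prob'$, let all clocks run at rate $1+\lambda(r)$ at time $T-r$. The law of $\eta_T$ under $\Prob'$ is then the law of $\eta_{T+s}$ under $\Prob$.

Let $\mathcal C$ be the set of points $(T-r,x)$ with $0\le r\le T$ and $|x-x_N|\le k+3(r+\sqrt T)$. Sum \eqref{fp} over the integers $r\ge\sqrt T$. This shows that, under either law, deleting the rings outside $\mathcal C$ leaves $\psi(\tau_{x_N}\eta_T)$ unchanged w.h.p. The relative entropy of the two laws restricted to the rings in $\mathcal C$ is at most
\[
C\int_{\sqrt T}^Tr\lambda(r)^2\,dr=O(1/\log T).
\]
By Pinsker's inequality, $\Exp\psi(\tau_{x_N}\eta_{T+s})-\Exp\psi(\tau_{x_N}\eta_T)\to0$. Joint continuity of the semigroup now gives $\int P_s^{\oa}\psi\,d\nu=\int\psi\,d\nu$. \qed

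\subsection{Proof of Proposition \ref{prop:class}}

\emph{Step one: the fugacity profile.} Since $\nu\le\mu^\kappa_c$, it holds $\nu$-a.s.\ that $\kappa=c$ at all infinite sites and that $\limsup G_n\le c$. These two properties pass to almost every extremal invariant component of $\nu$. It is therefore enough to identify an extremal $\nu$ which has them.

The set $\mathcal Z$ of infinite sites is preserved by the dynamics, so it is deterministic. Let $z=\inf\mathcal Z$, with $\inf\emptyset=\infty$. Put $w(x)=\kappa(x)\int g(\eta(x))\,d\nu$. Then $w=c$ on $\mathcal Z$. Testing invariance on $\eta(x)\wedge n$ and letting $n\to\infty$ gives \eqref{harm} off $\mathcal Z$.

The solutions of \eqref{harm} on an interval are combinations of $1$ and $(p/q)^x$; for $q=0$ the equation reads $w(x)=w(x-1)$. Since $w$ is bounded, it is either a constant $\beta$ or of the form \eqref{pinned}. In both cases $\beta=w(-\infty)\le c$, by Fatou's lemma. We must show that $\nu=\mu^\kappa[w]$.

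\medskip
\emph{Step two: a stationary coupling.} Fix $\vartheta\in(0,1)$. Let $\kappa'$ equal $\vartheta c$ on $\mathcal Z$ and $\kappa$ elsewhere. By Ces\`aro averaging, there is a stationary coupled process $(\eta,\xi)$ with $\eta\sim\nu$ in environment $\kappa$, and $\xi\sim\mu^{\kappa'}[\vartheta w]$ in environment $\kappa'$. Off $\mathcal Z$ we have $\Exp\xi(x)\le R(\vartheta)$.

Give each site off $\mathcal Z$ the sign of $\eta-\xi$. Sites of $\mathcal Z$ emit only positive discrepancies, and we give them the sign $+$. Let
\[
j(x)=\kappa(x)\,\Exp[g(\xi(x))-g(\eta(x))]^+,\qquad
d(x)=pj(x-1)+qj(x+1)-j(x).
\]
On $\mathcal Z$ we have $j=0$, hence $d\ge0$. Off $\mathcal Z$, stationarity of $\Exp[\xi(x)-\eta(x)]^+$ shows that $d(x)$ is the rate of annihilations at $x$. So $d\ge0$ everywhere, and $\sum_xd(x)\le1$ by telescoping.

\medskip
\emph{Step three: sign changes.} Assume $z>-\infty$. Let $S_n$ be the number of sign changes in $[-n,n\wedge z]$, zeros being ignored. We claim that a.s.\ $S_n\le2$ for all $n$.

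Let $J$ be an interval of $k$ sites to the left of $z$. Suppose that it contains both signs and at most $M$ particles of $\xi$. Take two discrepancies of opposite signs with no discrepancy at the sites between them. At most $M+1$ forced rings move a discrepancy one step to the right, so at most $k(M+1)$ forced rings produce an annihilation in $J$. The probability that exactly these rings, and no others touching $J$, occur in unit time is bounded below in terms of $k$ and $M$. Therefore
\[
\Prob(J\text{ contains both signs})\le C(k,M)\sum_{x\in J}d(x)+kR(\vartheta)/M .
\]
This probability thus tends to zero as $J$ goes to infinity with $k$ fixed. Cutting $[-n,n\wedge z]$ into blocks of length $k$, and then letting $k\to\infty$, gives $\Exp S_n=o(n)$. In particular, $\liminf_n\Exp(S_{n+1}-S_n)=0$.

A ring inside the interval cannot increase $S_n$. A ring on one of its two boundary bonds increases $S_n$ by at most $S_{n+1}-S_n$, since it cannot increase $S_{n+1}$. By stationarity, the mean number of downward jumps of $S_n$ per unit time is at most $2\Exp(S_{n+1}-S_n)$.

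Suppose now that some fixed interval shows three sign changes with positive probability. It then contains four consecutive blocks of alternating signs. Finitely many forced rings push the second block into the third, until one of the two is exhausted. At that moment $S_n$ decreases, for all large $n$ simultaneously. The mean number of downward jumps is thus bounded below uniformly in large $n$. This contradiction proves the claim.

\medskip
\emph{Step four: there are no negative discrepancies.} Still assuming $z>-\infty$, we show that $j(x)\to0$ as $x\to-\infty$. If $\beta=0$, this follows from $j\le\vartheta w$.

Let $\beta>0$, and let $E$ be the event that only finitely many sites to the left of the origin are positive. By finite propagation and stationarity, $E$ is a.s.\ invariant in time. If $\Prob(E)>0$, the law of $\eta$ given $E$ is invariant, and so equals $\nu$ by extremality. Then $\Exp[G_n(\eta)\mid E]\to\beta$. But on $E$ we have $\limsup G_n(\eta)\le\lim G_n(\xi)=\vartheta\beta$. Hence $\Prob(E)=0$. By Step three, a.s.\ only finitely many sites to the left of the origin are negative, and so $j(x)\to0$.

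Now let $z$ be arbitrary. The bounded function $j$ is subharmonic for the walk that steps left with probability $p$. This walk either hits $\mathcal Z$, where $j=0$, or goes to $-\infty$ without doing so, which requires $z>-\infty$. Optional stopping gives $j\equiv0$.

If $\xi(x)>\eta(x)$ had positive probability, forced rings at $x$ would give positive probability to $\xi(x)>0=\eta(x)$, and then $j(x)>0$. So $\xi\le\eta$ a.s. Letting $\vartheta\uparrow1$ yields $\mu^\kappa[w]\le\nu$.

Finally, take a stationary ordered coupling of these two invariant measures. They give the same mean to $g(\eta(x))$, so the values of $g$ agree a.s. The forced-ring argument just used then excludes any discrepancy; compare \cite[Lemma 6.1]{bmrs}. Thus $\nu=\mu^\kappa[w]$. \qed

\section{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}

For $a<b$ and $\lambda\in[0,1]$, write $\beta_\lambda=(1-\lambda)a+\lambda b$. The second divided difference of a smooth function $F$ is given by
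\[
(1-\lambda)F(a)+\lambda F(b)-F(\beta_\lambda)=\lambda(1-\lambda)(b-a)^2F[a,\beta_\lambda,b].
\]
It extends to $\lambda=0,1$, and is continuous in its three arguments. The theorem is a consequence of the following statement.

\begin{proposition}\label{prop:gap}
Assume that $R$ is convex or that $(x_N)$ is regular. Let $0<\underline a<a<b<\overline b<c$, and suppose that
\begin{equation}\label{chord}
\oR[a,\beta,b]>0\quad\text{for all }\beta\in[a,b].
\end{equation}
Suppose also that there are $t_0\in(0,t)$ and $v\in\R$ such that, almost everywhere on $[u-4(t-t_0),u+4(t-t_0)]$,
\begin{equation}\label{jump}
\varphi(t_0,\cdot)\le\underline a\ \text{ to the left of }v,\qquad
\varphi(t_0,\cdot)\ge\overline b\ \text{ to the right of }v .
\end{equation}
Then $\pi((a,b))=0$ for every local limit. The same is true if the inequality in \eqref{chord} is reversed and left and right are exchanged in \eqref{jump}.
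\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
(i) Being analytic and unbounded, $R$ is strictly convex. So \eqref{chord} holds for all $0<a<b<c$. The flux $f$ is concave, and strictly concave below $\rho_c$.

Let $f^*(\sigma)=\max\{f(\rho)-\sigma\rho:0\le\rho\le\|\rho_0\|_\infty\}$. All maximizers have the same value of $f/m$. This value $\Phi(\sigma)$ is continuous and nonincreasing in $\sigma$. The Hopf--Lax formula (see \cite{daf}) gives $\rho=-\partial_vH$, where
\[
H(s,v)=\min_{|v-y|\le s}\Big\{-\int_0^y\rho_0+sf^*\Big(\frac{v-y}s\Big)\Big\}.
\]
The smallest minimizer $y(s,v)$ is nondecreasing in $v$, and $\varphi(s,v)=\Phi((v-y(s,v))/s)$ for a.e.\ $v$. This version of $\varphi(s,\cdot)$ has one-sided limits and no downward jumps.

Let $\beta\in(\varphi_*,\varphi^*)\setminus\K(t,u)$. Choose $\underline a<a<\beta<b<\overline b$ with $[\underline a,\overline b]$ disjoint from $\K(t,u)$. For almost every $t_0<t$ close to $t$, the function $\varphi(t_0,\cdot)$ avoids $[\underline a,\overline b]$ a.e.\ on $[u-4(t-t_0),u+4(t-t_0)]$. It cannot cross this interval of values downward, so \eqref{jump} holds for some $v$. Hence $\beta$ is not in the support of $\pi$. Together with Theorem \ref{th:all}, this proves (i).

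(ii) Let $\beta_-<\beta_+$, and let $F$ be the concave envelope minus $\oR$. Suppose that $F(\beta)>0$. On the component of $\{F>0\}$ containing $\beta$, the envelope is affine and $F$ is smooth. Choose a regular value $e\in(0,F(\beta))$, and let $(a,b)$ be the component of $\{F>e\}$ containing $\beta$. Then $F(a)=F(b)=e$ and $F'(a)>0>F'(b)$, which gives \eqref{chord}. Since $\beta_-<a<b<\beta_+$, the definition of a shock point gives \eqref{jump}. Hence $\beta$ is not in the support of $\pi$. The case $\beta_->\beta_+$ uses the reversed form of the proposition.
\end{proof}

\subsection{Plan of proof of Proposition \ref{prop:gap}}

We treat the first case, and list the changes for the second at the end of the section. Again $T=Nt$ and $\eta=\eta^N$. Fix $\eps\in(0,(b-a)/4)$ so small that \eqref{chord} holds for every pair of endpoints in
\[
\mathcal P=[a,a+\eps]\times[b-\eps,b].
\]
Define
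\[
I_s(\beta)=\inf\{x:\eta_s(x)>\xi^\beta_s(x)\},\qquad
I'_s(\beta)=\sup\{x:\eta_s(x)<\xi^\beta_s(x)\}.
\]
Both are nondecreasing in $\beta$. We say that $\eta_s$ \emph{crosses $\beta$ once} if $I'_s(\beta)<I_s(\beta)$. By Lemma \ref{lem:height}(i), this property persists in time.

The difference $I'_s(b)-I_s(a)$ measures the width of the shock. The first lemma makes it macroscopically small. The second halves it, at the price of a small change in $a$ and $b$.

\begin{lemma}\label{lem:start}
Let $\omega>0$. There are a scale $r_0$ proportional to $N$ and a modification of $\eta$, made before time $T-2r_0$, with the following properties. It agrees w.h.p.\ with $\eta$ at time $T$ on any fixed window around $x_N$. Given any $O(\log N)$ deterministic parameters in $[a+\eps/2,b-\eps/2]$, w.h.p.\ at time $T-2r_0$ it crosses each of them once and satisfies $I'(b)-I(a)\le\omega r_0$.
\end{lemma}

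\begin{lemma}\label{lem:scale}
There are $\omega\in(0,1)$ and $L_0$, independent of $N$, with the following property. Let $L_0\le r\le T/2$ and $(a',b')\in\mathcal P$. Put $a''=a'+r^{-1/8}$ and $b''=b'-r^{-1/8}$. Outside an event of probability at most $1/r$, the following holds for every process $\eta$. If at time $T-2r$ it crosses each of $a',a'',b'',b'$ once, and
\[
|I_{T-2r}(a')-x_N|\le10r,\qquad I'_{T-2r}(b')-I_{T-2r}(a')\le\omega r,
\]
then $I'_{T-r}(b'')-I_{T-r}(a'')\le\omega r/2$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Take $\omega$ from Lemma \ref{lem:scale}, and modify $\eta$ as in Lemma \ref{lem:start}. Fix a large $L$. Let $r_i=2^{-i}r_0$ for $0\le i\le n$, where $r_n\in[L,2L)$. Set
\[
a_0=a+\eps/2,\quad b_0=b-\eps/2,\quad a_{i+1}=a_i+r_i^{-1/8},\quad b_{i+1}=b_i-r_i^{-1/8}.
\]
Since $\sum_ir_i^{-1/8}\le CL^{-1/8}$, all these pairs belong to $\mathcal P$.

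Outside an event of probability $C/L+o(1)$, both lemmas apply at all these scales. By \eqref{fp}, we may also assume that during $[T-2r_i,T]$ no discrepancy travels a distance $4r_i+1$ from any of the points $x_N\pm10r_i$ and $x_N-9r_i$.

Let $i$ be the first index with $|I_{T-2r_i}(a_i)-x_N|>10r_i$, if there is one. By induction, $I'_{T-2r_i}(b_i)-I_{T-2r_i}(a_i)\le\omega r_i$. There are three cases.
\begin{itemize}
\item If $I_{T-2r_i}(a_i)>x_N+10r_i$, then $\eta_T\le\xi_T^{a+\eps}$ to the left of $x_N$.
\item If $I_{T-2r_i}(a_i)<x_N-10r_i$, then $I'_{T-2r_i}(b_i)<x_N-9r_i$, and $\eta_T\ge\xi^{b-\eps}_T$ on $[x_N-L,\infty)$.
\item If there is no such index, then $I_{T-2r_n}(a_n)\ge x_N-10r_n$, and $\eta_T\le\xi_T^{a+\eps}$ to the left of $x_N-29L$.
\end{itemize}

The average of $\alpha(x)g(\xi^\beta_T(x))$ over $L$ sites has mean $\beta$ and variance at most $1/L$. Let $N\to\infty$. With $\nu$-probability at least $1-C/L$, the average of $\oa(x)g(\eta(x))$ over one of the intervals $[-L,0)$ and $[-30L,-29L)$ lies outside $(a+2\eps,b-2\eps)$. Under $\mu^{\oa}_{\beta,z}$, both averages tend to $\beta$ in probability as $L\to\infty$. Hence $\pi((a+2\eps,b-2\eps))=0$. Finally let $\eps\to0$.
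\end{proof}

\subsection{Proof of Lemma \ref{lem:start}}

Take $0<\delta_1\ll\delta_2\ll t-t_0$, and let $J=[u-3(t-t_0),u+3(t-t_0)]$. We use the local comparison principle for entropy solutions \cite{daf}, with propagation speed at most one. At time $t_0+\delta_1$ it gives $\varphi^*\le\underline a$ on the part of $J$ to the left of $v-2\delta_1$, and $\varphi_*\ge\overline b$ on the part to the right of $v+2\delta_1$. If $v\notin J$, we move it to the nearest endpoint of $J$; these two statements remain true.

At time $T_0=N(t_0+\delta_1)$, replace $\eta$ by $\xi^a$ to the left of $NJ$ and by $\xi^b$ to the right of $NJ$. By finite propagation, this has w.h.p.\ no effect near $x_N$ at time $T$.

Let $Y=N[v-2\delta_1,v+2\delta_1]$. By Proposition \ref{prop:order}, w.h.p.\ at time $T_0$ we have $\eta\le\xi^a$ to the left of $Y$ and $\eta\ge\xi^b$ to the right of $Y$. By Theorem \ref{th:hydro} and the law of large numbers, w.h.p.\ $\eta$ and $\xi^b$ have at most $C\delta_1N$ particles in $Y$.

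In this proof only, normalize all heights to vanish at time $T_0$ at the site $y=\lfloor Nv\rfloor$. For $\beta\in[a,b]$, the discrepancies between $\eta$ and $\xi^\beta$ that lie in $Y$ at time $T_0$ have level at least $-C\delta_1N$. The functions $h-h^a$ and $h-h^b$ are nondecreasing to the left of $Y$ and nonincreasing to its right. So
\begin{equation}\label{minbound}
h\le\min(h^a,h^b)+C\delta_1N
\end{equation}
at time $T_0$. By Lemma \ref{lem:height}, this holds at all later times.

Let $T_1=T_0+\delta_2N$, $\sigma=m(b-a)/(\oR(b)-\oR(a))$ and $y_1=y+\lfloor\sigma\delta_2N\rfloor$. By \eqref{mean}, Assumption \ref{A1} and Lemma \ref{lem:fluct}, both $h^a-h^\beta$ and $h^b-h^\beta$ take at $(T_1,y_1)$ the value
\[
-\sigma\delta_2N(\beta-a)(b-\beta)\oR[a,\beta,b]+o(N),
\]
uniformly over the given parameters $\beta$. The first difference is nondecreasing in space and the second is nonincreasing. So this value bounds $\min(h^a,h^b)-h^\beta$ at every site.

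If $\delta_1/\delta_2$ is small, \eqref{chord} and \eqref{minbound} now give $\sup(h_{T_1}-h^\beta_{T_1})<-C\delta_1N$ w.h.p. Thus all the discrepancies that started in $Y$ have been annihilated. The remaining negative ones started to the left of $Y$, and the remaining positive ones to its right. They have not crossed, so $\eta_{T_1}$ crosses $\beta$ once.

Set $2r_0=T-T_1$. By finite propagation, w.h.p.\ $I'_{T_1}(b)-I_{T_1}(a)\le5(\delta_1+\delta_2)N$. This is at most $\omega r_0$ if $\delta_2$ is small. \qed

\subsection{Proof of Lemma \ref{lem:scale}}

Move the origin to $x_N$, and write $a,b$ for $a',b'$. All constants below are uniform over $\mathcal P$ and $N$. We shall choose, in this order, small constants $\eps_0$, $\omega$, $\delta$, and a large $L_0$.

\medskip
\emph{Step one: a faster equilibrium.} Put
\[
\gamma_x(\lambda)=(1-\lambda)R_x(a)+\lambda R_x(b)-R_x(\beta_\lambda),
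\]
and define $\overline\gamma(\lambda)$ in the same way from $\oR$. If $R$ is convex, set $\chi\equiv0$. Otherwise define $\chi$ by
\[
\chi(0,\lambda)=0,\qquad \chi(x,\lambda)-\chi(x-1,\lambda)=\gamma_x(\lambda)-\overline\gamma(\lambda).
\]
In both cases there is $c_1>0$ such that, for all $x$ and $\lambda$,
\begin{equation}\label{gain}
\gamma_x(\lambda)-\chi(x,\lambda)+\chi(x-1,\lambda)\ge c_1\lambda(1-\lambda).
\end{equation}
In the first case this follows from strict convexity and the compactness of the range $[c,1]$ of $\alpha(x)$. In the second it follows from \eqref{chord}.

In the second case $(x_N)$ is regular, and the functions $s\mapsto s^{-2}R''(\beta/s)$, $\beta\le b$, are equicontinuous on $[c,1]$. Hence, for any $\delta>0$ and $L_0$ large, we have for $|x|\le20r$
\begin{equation}\label{corr}
|\partial^2_\lambda\chi(x,\lambda)|\le\delta r,\qquad |\chi(x,\lambda)|\le\tfrac12\delta r\lambda(1-\lambda).
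\end{equation}
The second bound follows from the first, because $\chi$ vanishes at $\lambda=0,1$.

Choose $\eps_0>0$ so small that $\beta^+_\lambda:=\beta_\lambda+\eps_0\lambda(1-\lambda)$ lies in $[a,b]$ and satisfies $R_x(\beta^+_\lambda)-R_x(\beta_\lambda)\le c_1\lambda(1-\lambda)$. For $s\in[T-2r,T-r]$, let
\[
\varrho(s)=\delta r+m\eps_0(T-r-s),
\]
and define
\[
W_\lambda(x)=\Exp\big[(1-\lambda)h^a_s(x)+\lambda h^b_s(x)-h_s^{\beta^+_\lambda}(x)\big]
+\chi(x,\lambda)-\varrho(s)\lambda(1-\lambda).
\]
By \eqref{mean}, $W_\lambda$ does not depend on $s$. By \eqref{gain}, it is nonincreasing in $x$. Its increments are bounded.

\medskip
\emph{Step two: the good event.} Let $k=\lceil r^{1/3}\rceil$ and $\ell=r/k$. The \emph{grid times} are $T-2r+i\ell$ for $0\le i\le k$. Let $\Lambda$ be the set of multiples of $1/\lceil r\rceil$ in $[0,1]$. We require the following, for all grid times, all sites in $[-20r,20r]$, and all $\beta$ in $\{a,a'',b'',b\}\cup\{\beta^+_\lambda:\lambda\in\Lambda\}$.
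\begin{itemize}
\item[(a)] $|\hat h^\beta_s(x)-\hat h^\beta_{s'}(x')|\le r^{1/20}(1+|s-s'|+|x-x'|)^{1/2}$.
\item[(b)] The conclusion of Lemma \ref{lem:dep} holds for $\xi^\beta$, with parameters $s,x,\ell,k$.
\item[(c)] No chain of successive rings travels a distance $3\ell$ from $x$ during $[s,s+\ell]$.
\end{itemize}
These are polynomially many conditions. By Lemmas \ref{lem:dep} and \ref{lem:fluct} and by \eqref{fp}, each fails with probability smaller than any power of $1/r$. So they all hold outside an event of probability $1/r$, and we assume them from now on.

\medskip
\emph{Step three: the barrier.} Let $Z_s=[I_s(a),I'_s(b)]$, which may be empty. By (c), $Z_s\subset[-14r,14r]$. Since $a$ and $b$ are crossed once, $\xi^a_s\le\eta_s\le\xi^b_s$ on $Z_s$. For $x\in Z_s$, define the nonnegative quantities
\[
A_s(x)=\sum_{I_s(a)\le y\le x}(\eta_s-\xi^a_s)(y),\qquad
B_s(x)=\sum_{x<y\le I'_s(b)}(\xi^b_s-\eta_s)(y).
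\]
Let $M^\beta_s=\sup_x(h_s-h^\beta_s)(x)$, which is nonincreasing in $s$ by Lemma \ref{lem:height}. For $\beta=a$ the supremum is attained at $I_s(a)-1$, and for $\beta=b$ at $I'_s(b)$. Therefore
\[
A_s=h^a_s-h_s+M^a_s,\qquad B_s=h^b_s-h_s+M^b_s\qquad\text{on }Z_s.
\]
Set
\[
\Psi_\lambda(s,x)=(1-\lambda)A_s(x)+\lambda B_s(x)+\chi(x,\lambda)-\varrho(s)\lambda(1-\lambda),
\qquad \Psi=\min_{0\le\lambda\le1}\Psi_\lambda .
\]
Then $\Psi\le\min(A,B)$, and
\begin{equation}\label{dec}
\Psi_\lambda=\big[h^{\beta^+_\lambda}-h\big]+W_\lambda+\big[(1-\lambda)M^a+\lambda M^b\big]
+\big[(1-\lambda)\hat h^a+\lambda\hat h^b-\hat h^{\beta^+_\lambda}\big].
\end{equation}
Let $e(s)=0\vee\max_{x\in Z_s}\Psi(s,x)$. We claim that
\begin{equation}\label{claim}
e(T-r)\le r^{3/4}.
\end{equation}

At time $T-2r$, both $A$ and $B$ are bounded by the mass of $\xi^b$ in $Z_{T-2r}$. By (a), this mass is at most $C\omega r$. By \eqref{corr}, $\Psi_{1/2}\le C\omega r-m\eps_0r/4$. We fix $\omega$ so that this is negative. Then $e(T-2r)=0$.

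Now let $s$ and $s+\ell$ be grid times, and let $x\in Z_{s+\ell}$. We distinguish two cases.

\smallskip
\emph{First case: $[x-3\ell,x+3\ell]\not\subset Z_s$.} Suppose that $I_s(a)>x-3\ell$. By (c), $I_{s+\ell}(a)\ge x-7\ell$, and so $A_{s+\ell}(x)\le C\ell$ by (a). If instead $I'_s(b)<x+3\ell$, then likewise $B_{s+\ell}(x)\le C\ell$. In either case $\Psi(s+\ell,x)\le C\ell$.

\smallskip
\emph{Second case: $[x-3\ell,x+3\ell]\subset Z_s$.} Let $\lambda_0$ minimize $\Psi_\lambda(s,x)$. By \eqref{corr}, $\partial_\lambda^2\Psi_\lambda\ge\delta r$. The spatial increments of $B-A$ are given by $\xi^a-\xi^b$, and those of $\partial_\lambda\chi$ are bounded. So, for $|y-x|\le3\ell$,
\[
|\partial_\lambda\Psi_\lambda(s,y)-\partial_\lambda\Psi_\lambda(s,x)|\le C\ell .
\]
It follows that, for every $\lambda$,
\[
\Psi_{\lambda_0}(s,y)-\Psi_\lambda(s,y)
\le-\tfrac12\delta r(\lambda-\lambda_0)^2+C\ell|\lambda-\lambda_0|
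\le C\ell^2/(\delta r).
\]
Hence $\Psi_{\lambda_0}(s,y)\le e(s)+C\ell^2/(\delta r)$. Replace $\lambda_0$ by the nearest point $\lambda$ of $\Lambda$. Since $|\partial_\lambda\Psi_\lambda|\le Cr$, this changes the bound by $O(1)$.

We now compare the four terms of \eqref{dec} at times $s$ and $s+\ell$. By (b), there is $y\in[x-3\ell,x+k]$ such that the first term at $(s+\ell,x)$ is at most its value at $(s,y)$. For the second term, $W_\lambda(x)\le W_\lambda(y)+Ck$. The third term is nonincreasing in time. By (a), the fourth changes by at most $Cr^{1/20}\ell^{1/2}$. Therefore
\[
\Psi(s+\ell,x)\le e(s)+C\ell^2/(\delta r)+Ck+Cr^{1/20}\ell^{1/2}.
\]

\smallskip
Together, the two cases give $e(s+\ell)\le\max\{C\ell,\ e(s)+C_\delta r^{1/3+1/20}\}$. After $k$ steps we obtain $e(T-r)\le C'_\delta r^{2/3+1/20}$. This proves \eqref{claim} for $L_0$ large.

\medskip
\emph{Step four: the new width.} We work at time $T-r$, when $\varrho=\delta r$. By \eqref{corr} and \eqref{claim}, for each $x\in Z_{T-r}$ there is $\lambda$ with
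\[
(1-\lambda)(A(x)-r^{3/4})+\lambda(B(x)-r^{3/4})\le2\delta r\lambda(1-\lambda).
\]
If $A(x)$ and $B(x)$ both exceed $r^{3/4}$, then $0<\lambda<1$, and each term on the left is bounded by the right-hand side. Thus
\begin{equation}\label{dich}
\min(A(x),B(x))>r^{3/4}\quad\Longrightarrow\quad\max(A(x),B(x))\le3\delta r .
\end{equation}

Suppose that the interval $[I(a''),I'(b'')]\subset Z_{T-r}$ has length greater than $\omega r/2$. On it we have $\xi^{a''}\le\eta\le\xi^{b''}$. Let $x_1<x_2$ divide it into three parts of equal length, up to rounding. The derivatives $R_x'$ are bounded below on $[a,b]$. So (a) gives, for some $c_2>0$,
\[
\min(A(x_1),B(x_2))\ge c_2\omega r^{7/8}-Cr^{11/20}>r^{3/4}.
\]
Since $A$ is nondecreasing and $B$ is nonincreasing, \eqref{dich} applies at both $x_1$ and $x_2$. Hence
\[
6\delta r\ge A(x_2)+B(x_1)\ge\sum_{x_1<y\le x_2}(\xi^b-\xi^a)(y)\ge c_3\omega r,
\]
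where $c_3>0$ does not depend on $\delta$. This is impossible if $\delta<c_3\omega/6$, and the lemma follows. \qed

\medskip
\emph{The reversed case of Proposition \ref{prop:gap}.} Here $R$ is not convex, so $(x_N)$ is regular. Crossing $\beta$ once now means that all positive discrepancies lie to the left of all negative ones. The interval $Z_s$ runs from the first site where $\eta<\xi^b$ to the last site where $\eta>\xi^a$. Within it, $A(x)$ sums $\eta-\xi^a$ over $y>x$, and $B(x)$ sums $\xi^b-\eta$ over $y\le x$.

Replace every height, and $\chi$, by its negative. Replace $\beta^+_\lambda$ by $\beta_\lambda-\eps_0\lambda(1-\lambda)$. Since now $\overline\gamma\le-c_1\lambda(1-\lambda)$, the function $W_\lambda$ is again independent of time and nonincreasing in $x$. The relations \eqref{minbound} and \eqref{dec} hold for the new heights. Lemmas \ref{lem:height} and \ref{lem:dep} are two-sided, so the proofs above apply, with the roles of $a$ and $b$ exchanged at the two ends of $Z_s$.

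\section{Proof of Theorem \ref{th:opt}}\label{sec:opt}

\emph{Proof of (i).} Let $w_N(x)=\alpha(x)\Exp g(\eta^N_{Nt}(x))$. Apply Theorem \ref{th:all} at the points $(t,u\pm\eps)$, and let $\eps\to0$ slowly with $N$. This gives sites $x_N^-<x^+_N$ with $x^\pm_N/N\to u$ and $w_N(x_N^\pm)\to\beta_\pm$.

Every local limit at $(t,u)$ has $z=\infty$. Along it, $w_N(x_N)$ and $w_N(x_N+1)$ both tend to $\int\beta\,d\pi$. So the increments of $w_N$ tend to zero, uniformly on $[x_N^-,x_N^+]$. We can therefore choose $x_N$ in this interval with $w_N(x_N)\to\vartheta\beta_-+(1-\vartheta)\beta_+$. By Theorem \ref{th:sharp}(i), $\pi$ is carried by $\{\beta_-,\beta_+\}$, and so it is determined by its mean. \qed

\medskip
\emph{Proof of (ii).} Start from any configurations with profile $\rho_0$. For each $v<\sigma$, Assumption \ref{A2} provides sites $Nv+o(N)$ along which $\alpha\to c$, and Corollary \ref{cor} applies there with parameter $\beta_-$. A diagonal argument gives sites $x_N$ with $x_N/N\to\sigma$ and $\alpha(x_N)\to c$, along which every local limit is $\mu^{\oa}_{\beta_-}$.

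The macroscopic flux through $\sigma$ equals $c$ until time $1$. So $cN+o(N)$ particles enter $x_N$ up to time $N$. Whatever its occupation number, at most $cN+o(N)$ particles can leave it. Add $\lfloor\eps_NN\rfloor$ particles at $x_N$ at time $0$, where $\eps_N\to0$ so slowly that $\eps_NN$ dominates these error terms. The profile is unchanged, and the occupation number of $x_N$ at time $N$ tends to infinity in probability. Since $p=1$, nothing changes to the left of $x_N$. Hence $\beta=\beta_-$ and $z=0$ in \eqref{mix}. \qed

\medskip
\emph{Proof of (iii). Step one: the environment.} There are $s_1,s_2\in(0,1)$ with $R''(s_1)>0>R''(s_2)$. Take $0<\beta_0<\min(s_1,s_2)$, and put $\alpha_i=\beta_0/s_i$ and $R^{(i)}=R(\cdot/\alpha_i)$. Choose a small interval $[a,b]$ around $\beta_0$, with $0<a<b<\min(\alpha_1,\alpha_2)$, on which $R^{(1)}$ is strictly convex and $R^{(2)}$ is strictly concave.

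Let $\alpha^0$ equal $\alpha_2$ on $\{\pm n^2:n\in\N\}$ and $\alpha_1$ elsewhere. Obtain $\alpha^k$ from $\alpha^{k-1}$ by giving it the value $\alpha_2$ on $[y_k,y_k+L_k]$. Here $L_k=\lfloor y_k/k\rfloor$, and $y_k\ge4y_{k-1}$ is chosen below. These environments and their limit $\alpha$ satisfy Assumptions \ref{A1} and \ref{A2}, with $Q_0=\delta_{\alpha_1}$.

In each of them, let $\eta_0$ equal $\xi_0^a$ on $(-\infty,0]$ and $\xi^b_0$ on $(0,\infty)$, and take $h_0(0)=0$. Then $\xi^a\le\eta\le\xi^b$ at all times. The entropy solution is a strictly admissible shock, of speed $\sigma=m(b-a)/(R^{(1)}(b)-R^{(1)}(a))$.

In the environment $\alpha^{k-1}$, the convergence of currents gives, as $y\to\infty$ and uniformly in $s\le2y/\sigma$,
\[
h_s(y)=\min_{\beta\in\{a,b\}}\big(m\beta s-yR^{(1)}(\beta)\big)+o(y).
\]
This estimate holds uniformly over all $\{\alpha_1,\alpha_2\}$-valued environments that agree with $\alpha^{k-1}$ to the left of $y$. Indeed, Lemma \ref{lem:dep}(i) applies at the site $y-\lfloor\sqrt y\rfloor$, and the mass between that site and $y$ is bounded by that of $\xi^b$. We may therefore choose the $y_k$ successively, so large that in the final environment, with $T_k=y_k/\sigma$,
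\begin{equation}\label{corner}
h^b_{T_k}(y_k)-h_{T_k}(y_k)=o(L_k),\qquad
\sup_{0\le s\le L_k}\big|h_{T_k+s}(y_k)-h_{T_k}(y_k)-mas\big|=o(L_k).
\end{equation}

\emph{Step two: the shock opens into a fan.} Consider the rectangle
\[
[T_k,T_k+L_k/4]\times[y_k,y_k+L_k].
\]
The difference $h^b-h$ at a site counts the discrepancies between $\xi^b$ and $\eta$ to the right of that site. By \eqref{corner} and finite propagation, it is $o(L_k)$ at the initial time and on the right side of the rectangle. On the left side, $h$ is given by \eqref{corner}.

Let $\eta'$ evolve in the constant environment $\alpha_2$. Start it at time $T_k$ from the product law with fugacity $a$ up to $y_k$ and $b$ beyond. On the scale $L_k$, its hydrodynamic limit is a rarefaction fan, in which fugacity $\beta$ travels at speed $\sigma_\beta=m/(R^{(2)})'(\beta)\in(0,1]$. Up to an additive constant, its height $h'$ therefore has the same initial and lateral values as $h$, within $o(L_k)$. By Lemma \ref{lem:height}(ii), $h-h'=o(L_k)$ on the whole rectangle.

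Fix $\beta\in(a,b)$. Put $N_k=\lfloor T_k+L_k/4\rfloor$ and $x_{N_k}=y_k+\lfloor\sigma_\beta L_k/4\rfloor$, so that $x_{N_k}/N_k\to\sigma$. At time $N_k-\sigma_\beta L_k/16$, replace the environment and the configuration outside $(y_k,y_k+L_k]$ by those of $\eta'$. By finite propagation, this has w.h.p.\ no effect near $x_{N_k}$ at time $N_k$.

The resulting process lives in the constant environment $\alpha_2$, and has the same profile as $\eta'$ on the scale $L_k$. Corollary \ref{cor}, applied on that scale, shows that $\tau_{x_{N_k}}\eta_{N_k}$ converges in law to the equilibrium of fugacity $\beta$. Thus $\pi=\delta_\beta$. \qed

\end{document}
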